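\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{\Large\bf Fredholm theory and the Arveson--Douglas estimate\\ in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
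\maketitle

\begin{abstract}
The Arveson--Douglas conjecture, recently proved in finitely many variables, implies that graded quotients of the Drury--Arveson module are Fredholm throughout the ball. We study this problem on the unit ball of $\ell^2$, where a single homogeneous generator may involve all the variables. For every finitely generated graded submodule, we prove that the infinite Koszul complex of the quotient is Fredholm outside a cone of infinite codimension, and we compute its homology. The proof rests on a division theorem whose constants do not depend on the number of variables. This theorem also gives the Arveson--Douglas commutator estimate $O(1/n)$ after multiplication by a power of a Jacobian, and Arveson's conjecture for smooth complete intersections in Hilbert space. Finally, we show that the Jacobian cannot be dropped: without it, the estimate fails for an ideal with two generators.
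\end{abstract}

\section{Introduction}

Let $(S_1,\ldots,S_d)$ be the compression of the $d$-shift to a graded quotient $\cQ=\bigoplus\cQ_n$ of $H^2_d\otimes\C^N$. Arveson \cite{Ar1,Ar2} identified its curvature invariant with the index of Taylor's Koszul complex \cite{Ta}. He asked whether this complex is Fredholm and, more strongly, whether the tuple is essentially normal. After partial results including \cite{GW,Sh,EE}, these questions were answered by Bruce and Dor-On \cite{BD} and by Ding, Fang and Tang \cite{DFT}, who proved that
\begin{equation}\label{AD}
\big\|[S_i^*,S_j]|_{\cQ_n}\big\|\le \frac{C}{n+1}.
\end{equation}
We call \eqref{AD} the \emph{Arveson--Douglas estimate}. Nonhomogeneous polynomial submodules are treated in \cite{DFT2}. All these proofs use that $d$ is finite.

Here we consider $d=\infty$. Let $H^2$ be the Drury--Arveson space on the open unit ball $\B$ of $\ell^2$. The monomials form an orthogonal basis of $H^2$, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$. For a closed submodule $\cM\subset H^2\otimes\C^N$, put $\cQ=\cM^\perp$, let $P$ and $Q$ be the projections onto $\cM$ and $\cQ$, and write
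\[
S_\phi=QM_\phi|_{\cQ},\qquad S_j=S_{z_j},\qquad \bS=(S_1,S_2,\ldots).
\]
Let $\Lambda^p$ be the $p$-th Hilbert exterior power of $\ell^2$, and let $E_j$ be exterior multiplication by the $j$-th basis vector. Wang, Zhang, Zhang and Zhu \cite{WZZZ} showed that for a row-bounded commuting sequence $\mathbb T$ on $H$, the strongly convergent sums $\partial_{\mathbb T,p}=\sum_jT_j\otimes E_j^*$ define a complex of bounded operators
\[
0\longleftarrow H\xleftarrow{\ \partial_{\mathbb T,1}\ }H\otimes\Lambda^1\xleftarrow{\ \partial_{\mathbb T,2}\ }H\otimes\Lambda^2\longleftarrow\cdots .
\]
Its homology is denoted by $H^p_{\mathbb T}$.

\begin{defn}[\cite{WZZZ}]\label{def:F}
$\mathbb T$ is \emph{Fredholm} if every $H^p_{\mathbb T}$ is finite dimensional and there is $c>0$ such that, for all large $p$, each $x\in\ker\partial_{\mathbb T,p}$ equals $\partial_{\mathbb T,p+1}y$ for some $y$ with $\|y\|\le c\|x\|$. Its index is $\operatorname{ind}\mathbb T=\sum_p(-1)^p\dim H^p_{\mathbb T}$.
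\end{defn}

Put $\cM_\lambda=\{f(\lambda):f\in\cM\}$ and $\fd(\cM)=\max_{\lambda\in\B}\dim\cM_\lambda$. Let $Z(\cM)$ be the set of $\lambda\in\B$ at which this maximum is not attained. The index theorem of \cite{WZZZ}, an analogue of that of Gleason, Richter and Sundberg \cite{GRS}, says that $\bS-\lambda$ is Fredholm of index $N-\fd(\cM)$ for $\lambda\in\B\setminus Z(\cM)$. This number is the asymptotic curvature invariant of \cite{WZZ}. At such points only $H^0$ can be nonzero. For a nonzero ideal, $Z(\cM)$ is the zero variety, and the theorem gives no information on it. Our aim is to treat the points of $Z(\cM)$.

Let $H_n$ be the closed span of the monomials of degree $n$. Its elements are called \emph{forms}; an example is $\sum_j2^{-j}z_j^n$. The algebraic sum $\cR=\bigoplus_nH_n$ is a graded ring, and we put $\cR_+=\bigoplus_{n\ge1}H_n$. A submodule is \emph{finitely generated and graded} if it is generated, as a closed submodule, by finitely many $\C^N$-valued forms.

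\begin{defn}\label{def:model}
Let $g=(g_1,\ldots,g_m)$, $m\ge1$, be forms of degrees $D_a\ge1$ with $\|g_a\|\le1$. Grade $A=\C[u_1,\ldots,u_m]$ by $\deg u_a=D_a$. For a graded submodule $J\subset A^N$, let $J(g)\cR$ be the $\cR$-module generated by $\{e(g):e\in J\}$, and let $[J(g)]$ be its closure in $H^2\otimes\C^N$.

A \emph{Jacobian} of $g$ is a form $\Delta=\det(\partial g_a/\partial z_{j_b})_{a,b=1}^m$. The \emph{critical cone} $\Sigma(g)\subset\ell^2$ is the common zero set of all the Jacobians. We call $g$ \emph{primitive} if $g_1,\ldots,g_m$ are linearly independent modulo $\cR_+^2$.
\end{defn}

For $u\in\C^m$, let $\C_u$ be the one-dimensional $A$-module given by evaluation at $u$. The first result provides the algebraic framework. It adapts ideas developed around Stillman's conjecture \cite{AH,ESS,BDE} to the ring $\cR$.

\begin{thm}\label{thm:alg}
Every finitely generated graded submodule $\cM$ of $H^2\otimes\C^N$ equals $[J(g)]$ for some $J$ and some primitive $g$. For any such choice the following hold.
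\begin{itemize}
\item[(1)] $\Sigma(g)$ has infinite codimension: for every $d$, some $d$-dimensional subspace of $\ell^2$ contains no nonzero point of $\Sigma(g)$.
\item[(2)] $J(g)\cR$ is closed in each degree, and the substitution $u=g$ turns a graded free resolution of $A^N/J$ into a free $\cR$-resolution of $\cR^N/J(g)\cR$.
\item[(3)] The space $\ker\partial_{\bS,p}\cap\ker\partial_{\bS,p+1}^*$ is isomorphic to $\Tor_p^A(A^N/J,\C_0)$. The alternating sum of the dimensions of these spaces is $N-\fd(\cM)$.
\end{itemize}
\end{thm}

Theorem \ref{thm:alg} involves one degree at a time. Fredholmness requires bounds that are uniform in both the polynomial degree and the exterior degree. The following is our main result.

\begin{thm}\label{thm:Fred}
Let $\cM=[J(g)]$ with $g$ primitive. For every $\lambda\in\B\setminus\Sigma(g)$, the sequence $\bS-\lambda$ is Fredholm, with
\[
H^p_{\bS-\lambda}\cong\Tor^A_p(A^N/J,\C_{g(\lambda)}),\quad p\ge0,
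\qquad\text{and}\qquad \operatorname{ind}(\bS-\lambda)=N-\fd(\cM).
\]
In particular, for every finitely generated graded submodule, the part of the essential spectrum of $\bS$ inside $\B$ lies in a cone of infinite codimension.
\end{thm}

No smoothness or reducedness is assumed of $J$. For comparison, $Z(\cM)$ is defined by finitely many forms, so it has finite codimension whenever it is nonempty. If the generators of $\cM$ are ordinary polynomials, we may take $g=(z_1,\ldots,z_m)$. Then $\Sigma(g)$ is empty and $\bS-\lambda$ is Fredholm on all of $\B$.

We next turn to commutators. The spaces $H_n$ are infinite dimensional, and even $[M_{z_1}^*,M_{z_1}]$ is not compact. The natural form of Arveson's conjecture is therefore that $\|[S_i^*,S_j]|_{\cQ_n}\|\to0$. For ideals, this says that the Cuntz--Pimsner algebra of Viselter \cite{Vi} is commutative.

\begin{thm}\label{thm:AD}
Let $\cM=[J(g)]$, where $g$ need not be primitive.
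\begin{itemize}
\item[(1)] There are $k$ and $C$, depending only on $J$ and $D_1,\ldots,D_m$, such that for every Jacobian $\Delta$ of $g$ and all $i,j,n$,
\[
\big\|S_\Delta^k\,[S_i^*,S_j]\,S_\Delta^{*k}\big|_{\cQ_n}\big\|\le\frac C{n+1}.
\]
\item[(2)] If $\Sigma(g)\cap Z(\cM)\subset\{0\}$, then $\|[S_i^*,S_j]|_{\cQ_n}\|\to0$ for all $i,j$.
\end{itemize}
\end{thm}

With $g=(z_1,\ldots,z_d)$ and $\Delta=1$, part (1) contains \eqref{AD}. Part (2) applies to any ideal generated by finitely many forms whose differentials are independent at each nonzero common zero. In finitely many variables, smooth varieties were treated by Engli\v s and Eschmeier \cite{EE}.

Stillman's conjecture, proved in \cite{AH}, bounds the projective dimension of an ideal in terms of the number and degrees of its generators alone. One might expect a similar bound for the constant in \eqref{AD}, which would make the Jacobian unnecessary. This is false.

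\begin{thm}\label{thm:counter}
\begin{itemize}
\item[(1)] For every $l\ge2$ there is an ideal in $l+1$ variables, generated by a quartic and a sextic, such that
\[
\big\|[S_1^*,S_1]|_{\cQ_{n-1}}\big\|\ge\frac{2^l-2}{n},\qquad n=2^l+2l .
\]
The right side tends to $1$ as $l\to\infty$.
\item[(2)] There is a submodule of $H^2$, generated by two forms of degrees $5$ and $7$, such that
\[
\lim_{n\to\infty}n\,\big\|[S_1^*,S_1]|_{\cQ_n}\big\|=\infty .
\]
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] We do not decide whether $\bS-\lambda$ is always Fredholm on $\Sigma(g)\cap Z(\cM)$. Note that $0\in\Sigma(g)$ as soon as some $D_a\ge2$. Nor do we decide whether the hypothesis of Theorem \ref{thm:AD}(2) can be omitted.
\item[(2)] Our division theorem follows the general scheme of \cite{DFT}: a compact family of resolutions, local division, metrics at scale $R/\sqrt n$, and a $\bar\partial$ descent. Compactness of the set of ideals with a given Hilbert function is also central in \cite{BD}, and the passage from division to commutators is due to Shalit \cite{Sh}. Two changes remove the dependence on the dimension. We divide only in the $m$ variables $u=g(z)$, along small holomorphic polydiscs. We also replace coverings and cut-off functions in the ambient space by a smooth family of division operators.
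\end{itemize}
\end{rem}

The remaining sections are arranged as follows. Section 2 proves Theorem \ref{thm:alg}. Section 3 establishes the division theorem. Section 4 applies it to commutators and Section 5 to the Koszul complex. Section 6 constructs the examples of Theorem \ref{thm:counter}.

\section{The structure of finitely generated graded submodules}

We begin with some elementary estimates. The space $H_n$ is the $n$-th symmetric tensor power of $H_1$, and multiplication is symmetrization. Hence, for Hilbert space valued forms $f,f'$ with $\deg f=n\ge1$,
\begin{equation}\label{basic}
\|f\otimes f'\|\le\|f\|\|f'\|,\qquad M_{z_j}^*f=n^{-1}\partial_jf,\qquad\|\nabla f\|=n\|f\|,
\end{equation}
where $f\otimes f'$ is the pointwise tensor product. In particular, every form is a limit of polynomials in the multiplier norm.

Let $\mu_\nu$ be the probability measure on $\C^d$ with density proportional to $e^{-\nu|x|^2}$. For a form $f$ of degree $n$ in $d$ variables,
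\begin{equation}\label{gauss}
\int|f|^2\,d\mu_\nu=n!\,\nu^{-n}\|f\|^2.
\end{equation}
For a scalar $1$-form $\eta$ we have $|\eta(z)\wedge\omega(z)|\le|\eta(z)\otimes\omega(z)|$. So \eqref{basic}, \eqref{gauss} and approximation give
\begin{equation}\label{wedge}
\|\eta\wedge\omega\|\le\|\eta\|\|\omega\|,\qquad\eta\in H_a\otimes\Lambda^1,\quad\omega\in H_t\otimes\C^N\otimes\Lambda^p.
\end{equation}

Put $\iota_0=\sum M_{z_j}\otimes E_j^*$ and $\dd=\sum\partial_j\otimes E_j$. On $H_t\otimes\Lambda^p$ we have $\dd=t\iota_0^*$ and Cartan's identity
\begin{equation}\label{cartan}
\iota_0\dd+\dd\iota_0=(t+p)I ;
\end{equation}
compare \cite[Section 7]{WZZZ}. Taking the inner product with $\omega\in H_t\otimes\Lambda^p$ yields
\begin{equation}\label{dnorm}
\|\dd\omega\|^2\le t(t+p)\|\omega\|^2,\qquad\|\iota_0\omega\|^2\le\frac{t+p}{t+1}\|\omega\|^2 .
\end{equation}

The next lemma uses an argument of Bik, Draisma and Eggermont \cite{BDE}. We include it because the factors it produces must lie in $\cR$.

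\begin{lem}\label{dense}
Let $g$ be primitive and $d\ge1$. The tuples $g\circ T$, with $T:\C^d\to\ell^2$ linear, are Zariski dense in $\bigoplus_a\C[x_1,\ldots,x_d]_{D_a}$.
\end{lem}

\begin{proof}
Suppose not, and let $\Phi\neq0$ be a polynomial of least degree vanishing on these tuples. By minimality, its differential $(\phi_1,\ldots,\phi_m)$ at some $g\circ T$ is nonzero. Here $\phi_a$ is a linear functional on $\C[x]_{D_a}$. Let $D$ be the largest $D_a$ with $\phi_a\ne0$. Powers of linear forms span $\C[x]_D$, so there is a linear form $\xi$ such that $\phi_a(\xi^D)\ne0$ for some $a$ with $D_a=D$.

For $w\in\ell^2$ write
\[
g_a(Tx+\xi(x)w)=g_a(Tx)+\sum_{i=1}^{D_a}g_{a,i}(x;w),
\]
with $g_{a,i}$ homogeneous of degree $i$ in $w$. By \eqref{basic}, the coefficients of $g_{a,i}$ as a polynomial in $x$ belong to $H_i$. Moreover, $g_{a,D_a}=\xi^{D_a}g_a(w)$. The polynomial $\Phi$ vanishes at this tuple for every $w$. Expanding $\Phi$ about $g\circ T$ and taking the terms of degree $D$ in $w$, we obtain
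\[
\sum_{a:\,D_a=D}\phi_a(\xi^D)\,g_a\in\cR_+^2 .
\]
This contradicts primitivity.
\end{proof}

\begin{lem}\label{free}
Let $g$ be primitive, and let $u_a$ act on $\cR$ as $g_a$. There are Hilbert spaces $\mathcal W_n$ and an isomorphism of graded $A$-modules $A\otimes\mathcal W\to\cR$, where $\mathcal W=\bigoplus_n\mathcal W_n$, which is a homeomorphism in each degree.
\end{lem}

\begin{proof}
By Lemma \ref{dense} with $d=m$, there is an $m$-dimensional subspace $X\subset\ell^2$ on which the $g_a$ have no nonzero common zero. So $g|_X$ is a homogeneous system of parameters, and $\C[X]$ is free over $A\cong\C[g|_X]$. Let $Y$ be the span of a finite homogeneous basis.

Write $\cR=\C[X]\otimes\cR'$, where $\cR'$ is the ring of forms on $X^\perp$. Put $\mathcal W=Y\otimes\cR'$ and consider the map $e\otimes y\otimes r\mapsto e(g)yr$. In a fixed total degree, it is a finite triangular matrix of bounded operators with respect to the degree in $\cR'$. Its diagonal part is $e\otimes y\otimes r\mapsto e(g|_X)yr$, which is invertible.
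\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Choose forms of norm one whose classes are a linear basis of $\cR_+/\cR_+^2$. By induction on the degree, they generate the algebra $\cR$. Finitely many of them, say $g_1,\ldots,g_m$, suffice to write each generator of $\cM$ as $e(g)$ with $e\in A^N$ homogeneous. These elements $e$ generate the required $J$.

(1) By Bertini's theorem, a general $m$-tuple of forms on $\C^{d+m}$ has independent differentials at each nonzero common zero. By Lemma \ref{dense}, some $g\circ T$ has this property. After a small perturbation we may assume that $T$ is injective. The critical set of $g\circ T$ is an algebraic cone on which $m$ forms have no nonzero common zero, so its dimension is at most $m$. It contains $T^{-1}\Sigma(g)$, and a general $d$-dimensional subspace of $\C^{d+m}$ contains no nonzero point of it. The image of such a subspace under $T$ is the one required.

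(2) Lemma \ref{free} shows that $\cR$ is flat over $A$. It also identifies $J(g)\cR$ with $J\otimes\mathcal W$, which is closed in each degree because the graded pieces of $A$ are finite dimensional.

(3) By \eqref{cartan} and Lemma \ref{free}, the algebraic sums $\bigoplus_tH_t\otimes\Lambda^p$, with differential $\iota_0$, form a free $A$-resolution of $\C_0$. Tensoring with $A^N/J$ gives the algebraic sum, over $n$, of the finite complexes $(\cQ_{n-p}\otimes\Lambda^p)_p$. Their total homology is therefore $\Tor^A(A^N/J,\C_0)$, which is finite dimensional. So each of these complexes has closed ranges, and its homology is its harmonic space. The Koszul complex of $\bS$ is their orthogonal sum, which proves the first assertion.

The Euler characteristic of $\Tor^A(A^N/J,\C_u)$ is $N-\operatorname{rank}J$ for every $u$. By (1), $g(\B)$ has interior points. Since $\cM_\lambda=\{e(g(\lambda)):e\in J\}$, it follows that $\operatorname{rank}J=\fd(\cM)$.
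\end{proof}

\section{A dimension-free division theorem}

In this section the basis vectors of $A^N$ and $\cR^N$ may be assigned arbitrary nonnegative degrees. This lets us apply the result to syzygy modules. The norm on $\cR^N$ is always that of $H^2\otimes\C^N$. Every Jacobian has degree $\delta=\sum_a(D_a-1)$.

\begin{thm}\label{thm:div}
Let $J\subset A^N$ be graded. There are homogeneous generators $e_1,\ldots,e_r$ of $J$, an integer $k\ge1$ and a constant $C$ with the following property. For every $g$ as in Definition \ref{def:model}, every Jacobian $\Delta$ of $g$ and every $f\in J(g)\cR$ homogeneous of degree $n$, there are forms $h_i$ of degrees $n+k\delta-\deg e_i$ such that
\begin{equation}\label{div}
\Delta^kf=\sum_ie_i(g)h_i,\qquad
\Big\|\sum_i(\partial^\alpha e_i)(g)h_i\Big\|\le C(n+1)^{|\alpha|/2}\|f\|\quad\text{for all }\alpha .
\end{equation}
The $h_i$ may be chosen linearly in $f$, and $\|h_i\|\le C(n+1)^k\|f\|$.
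\end{thm}

Before proving this theorem, we construct local division operators in the variables $u$. We may assume $J\ne0$. All constants in this section depend only on $J$ and the gradings.

\subsection{Local division at every point and scale}

Let $\tilde A_n$ be the space of polynomials in $u$ of ordinary degree at most $n$, with the monomials as an orthonormal basis. Homogenization identifies $\tilde A=\bigoplus_n\tilde A_n$ with $\C[u_0,\ldots,u_m]$. Put $\tilde J_n=J\cap\tilde A_n^N$. Let $\mathcal X$ be the set of graded submodules $L\subset\tilde A^N$ with the same Hilbert function as $\tilde J$. It is closed in a product of Grassmannians, hence compact.

The monomial members of $\mathcal X$ form a compact set. This set is discrete, because a member of $\mathcal X$ that contains the generators of $L$ equals $L$. So it is finite. Passing to an initial module does not decrease Castelnuovo--Mumford regularity. Hence there is $\ell$ such that every $L\in\mathcal X$ has regularity at most $\ell$. By \cite{EG}, $L_{\ge\ell}$ then has a linear minimal free resolution. Its length is at most $m$, by Hilbert's syzygy theorem.

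We write this resolution explicitly. Put $V_{-1}=\C^N$ and $V_j=\tilde A_1^{\otimes j}\otimes\tilde A_\ell^N$ for $j\ge0$. Define $F_j(u):V_j\to V_{j-1}$ by
\[
F_0(u)e=e(u),\qquad F_j(u)(w\otimes e)=w(u)e\quad(j\ge1).
\]
Put $\cE_{-1}(L)=\C^N$, $\cE_0(L)=L_\ell$ and
\[
\cE_j(L)=\{e\in\tilde A_1\otimes\cE_{j-1}(L):F_{j-1}(u)F_j(u)e=0\text{ for all }u\},\qquad j\ge1.
\]
These are the successive spaces of linear syzygies. Setting $u_0=1$ and passing to holomorphic functions gives an exact sequence of sheaves on $\C^m$,
\begin{equation}\label{res}
0\longrightarrow\mathcal O\otimes\cE_m(L)\xrightarrow{F_m}\cdots\xrightarrow{F_1}\mathcal O\otimes\cE_0(L)\xrightarrow{F_0}\mathcal O^N .
\end{equation}
The ranks in a linear resolution are determined by the Hilbert function. So $\dim\cE_j(L)$ is constant on $\mathcal X$, and by induction $\cE_j(L)$ depends continuously on $L$. Thus $L\mapsto\cE(L)=(\cE_j(L))_{j=0}^m$ maps $\mathcal X$ onto a compact subset of a finite product $\mathcal G$ of Grassmannians. Write $\cE_j=\cE_j(\tilde J)$.

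For $u\in\C^m$ and $s\in\C\setminus\{0\}$, put $(\gamma_{u,s}e)(v)=e(u+sv)$. These substitutions act on $\mathcal X$ and on each $V_j$, trivially on $V_{-1}$. They satisfy
\begin{equation}\label{gamma}
\begin{gathered}
\cE_j(\gamma_{u,s}L)=\gamma_{u,s}\cE_j(L),\qquad F_j(v)\gamma_{u,s}=\gamma_{u,s}F_j(u+sv),\\
\gamma_{u+sa,\,sb}=\gamma_{a,b}\gamma_{u,s}.
\end{gathered}
\end{equation}
Define a norm on $\cE_j$ by $|e|_{u,s}=|\gamma_{u,s}e|$.

\begin{lem}\label{local}
There are radii $1=r_{-1}>r_0>\cdots>r_m>0$ and bounded operators
\[
T_j(u,s):H^\infty(r_{j-1}\D^m,\cE_{j-1})\to H^\infty(r_j\D^m,\cE_j),\qquad0\le j\le m,
\]
depending smoothly on $(u,s)$, with the following properties.
\begin{itemize}
\item[(1)] If $y(v)=F_j(u+sv)y'(v)$ for a holomorphic $y':r_{j-1}\D^m\to\cE_j$, then $F_j(u+sv)(T_jy)(v)=y(v)$ on $r_j\D^m$.
\item[(2)] In the supremum norms formed from $|\cdot|_{u,s}$, the operator $T_j(u,s)$ has norm at most $C$, and its first derivatives at $(u,s)$ have norm at most $C/|s|$.
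\end{itemize}
\end{lem}

\begin{proof}
For a compact polycylinder $K$, let $B(K)$ be the space of continuous functions on $K$ that are holomorphic in its interior. We use Douady's theorem on privileged neighbourhoods \cite[\S7]{Do}. It says that for an exact sequence such as \eqref{res}, the origin has arbitrarily small polycylinder neighbourhoods $K$ for which the induced sequence over $B(K)$ is exact, with closed and complemented images.

Suppose that $r_{j-1}$ has been chosen. Fix $L^0\in\mathcal X$, and take such a $K\subset r_{j-1}\D^m$ for $L^0$. Then there are bounded operators $\tau_i$ with
\[
F_{i+1}\tau_{i+1}+\tau_iF_i=I\quad\text{on }B(K)\otimes\cE_i(L^0),\qquad0\le i\le m,
\]
where $F_{m+1}=0$. Let $\pi_i$ be the orthogonal projection of $V_i$ onto $\cE_i(L^0)$. For $\cE'\in\mathcal G$ near $\cE(L^0)$, the restriction of $\pi_i$ to $\cE_i'$ has an inverse $\varrho_i$. Put
\[
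F_i'=\pi_{i-1}F_i\varrho_i,\qquad U_i=F'_{i+1}\tau_{i+1}+\tau_iF_i' .
\]
These operators depend smoothly on $\cE'$, and $U_i$ is invertible near $\cE(L^0)$.

If $\cE'=\cE(L)$ with $L\in\mathcal X$, then $F'$ is a complex. Hence $U_jF'_{j+1}=F'_{j+1}U_{j+1}$, so $F_j'U_j^{-1}F'_{j+1}=0$ and
\[
F_j'U_j^{-1}\tau_jF_j'=F_j'U_j^{-1}(U_j-F'_{j+1}\tau_{j+1})=F_j'.
\]
Thus $y\mapsto\varrho_jU_j^{-1}\tau_j\pi_{j-1}(y|_K)$ solves the division problem for every such $L$.

Cover $\cE(\mathcal X)$ by finitely many of these neighbourhoods. Choose $r_j$ so that $r_j\D^m$ lies in all the corresponding sets $K$, and glue with a smooth partition of unity. We get a smooth family, indexed by $\cE'\in\mathcal G$, of operators
\[
\hat T_j(\cE'):H^\infty(r_{j-1}\D^m,V_{j-1})\to H^\infty(r_j\D^m,V_j).
\]
Their ranges consist of $\cE_j'$-valued functions, and they solve the division problem whenever $\cE'\in\cE(\mathcal X)$. Define
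\[
T_j(u,s)=\gamma_{u,s}^{-1}\,\hat T_j(\gamma_{u,s}\cE)\,\gamma_{u,s},
\]
with $\gamma_{u,s}$ acting on the values of functions. Then (1) follows from \eqref{gamma}. Moreover, with $\cE'=\gamma_{u,s}\cE$,
\[
\gamma_{u,s}T_j(u+sa,sb)\gamma_{u,s}^{-1}=\gamma_{a,b}^{-1}\hat T_j(\gamma_{a,b}\cE')\gamma_{a,b}.
\]
The right side is smooth in $(a,b,\cE')$, and $\mathcal G$ is compact. Evaluating and differentiating at $(a,b)=(0,1)$ gives (2).
\end{proof}

\subsection{Global division}

\begin{proof}[Proof of Theorem \ref{thm:div}]
The space $\cE_0=J\cap\tilde A_\ell^N$ generates $J$ and is graded for the weighted degree. Let $e_1,\ldots,e_r$ be a homogeneous basis of it. Put
\[
k=2\ell+4m,\qquad\nu=n+1,\qquad\eps=\nu^{-1/2},\qquad h^{(\alpha)}=\sum_i(\partial^\alpha e_i)(g)h_i .
\]

\emph{Step 1. Reduction to finitely many variables.} Taylor's formula gives
\[
\sum_ie_i(u)h_i=\sum_{|\alpha|\le\ell}\frac{(u-g)^\alpha}{\alpha!}h^{(\alpha)}.
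\]
The $e_i$ are linearly independent. So each $h_i$ is a combination of the entries of the $h^{(\alpha)}$, with coefficients that are fixed polynomials in $g$. Thus \eqref{div} implies the bound on $\|h_i\|$. It also follows that $\sum_\alpha\nu^{-|\alpha|}\|h^{(\alpha)}\|^2$ is the square of an equivalent Hilbert norm on the tuples $h$ of the prescribed degrees. The solution of least norm is linear in $f$.

It now suffices to prove \eqref{div} for forms in $d<\infty$ variables, with $C$ independent of $d$. Indeed, we may set $z_j=0$ for $j>d$, solve, and take a weak limit of the solutions as $d\to\infty$, since the truncations of $g$, $\Delta$ and $f$ converge in norm.

Write $x=(z,w)\in\C^m\times\C^{d-m}$, with the variables ordered so that $\Delta=\det\partial_zg$. We may assume $\Delta\ne0$. Let $\mu=\mu_\nu$.

\emph{Step 2. A domain carrying most of the mass.} The nonzero entries of $f$, and of the $h^{(\alpha)}$ to be constructed, have degrees $j$ with $|j-n|\le c$ for a constant $c$. For such $j\ge0$, the numbers $j!\nu^{-j}$ and $n!\nu^{-n}$ are comparable. By \eqref{gauss}, we may therefore prove \eqref{div} with $L^2(\mu)$ norms.

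Put $\Theta=\sum_a\sum_{i=0}^{D_a}|\nabla^ig_a|^2$. By \eqref{basic} and \eqref{gauss}, every form $q$ of degree at most $n+c$ satisfies $\int\Theta|q|^2d\mu\le C_0\int|q|^2d\mu$. Hence, with $\Omega=\{\Theta<2C_0\}$,
\begin{equation}\label{mass}
\int_{\C^d}|q|^2d\mu\le2\int_\Omega|q|^2d\mu .
\end{equation}
The domain $\Omega$ is balanced. It is pseudoconvex because $\Theta$ is plurisubharmonic, and so is $\Omega'=\Omega\setminus\{\Delta=0\}$. On $\Omega$, the Euclidean norms of all the tensors $\nabla^ig_a$ are bounded independently of $d$ and $n$.

\emph{Step 3. Polydiscs on which $g$ is affine.} We use the substitution from Tougeron's implicit function theorem \cite{To}. Let $W$ be the adjugate matrix of $\partial_zg$. For $\zeta\in\C^m$,
\[
g(z+\Delta W\zeta,w)=g(x)+\Delta^2\big(\zeta+\vartheta(x,\zeta)\big).
\]
Here $\vartheta$ is a polynomial that vanishes to second order at $\zeta=0$, and its coefficients in $\zeta$ are bounded on $\Omega$. By the contraction principle, $\zeta\mapsto\zeta+\vartheta(x,\zeta)$ has a right inverse $\zeta(x,v)$ for $v\in2c_0\D^m$, where $c_0>0$ is a constant. It is holomorphic in $(x,v)$ and satisfies $|\zeta(x,v)|\le C|v|$.

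Put $\psi(x,v)=\Delta W\zeta(x,c_0\eps v)$ and $s(x)=c_0\eps\Delta(x)^2$. For $x\in\Omega$ and $v\in2\D^m$,
\begin{equation}\label{psi}
g(z+\psi,w)=g(x)+s(x)v,\qquad|\psi|\le C_1\eps,\qquad\psi(x,0)=0 .
\end{equation}
Define
\[
\chi=e^{-\nu\langle\psi,z\rangle},\qquad y_{-1}(x,v)=\chi\,f(z+\psi,w),\qquad
f^*(x)=\sup_{\substack{b\in\C^m\\ |b|\le C_1\eps}}\big|e^{-\nu\langle b,z\rangle}f(z+b,w)\big| .
\]
Then $|y_{-1}|\le f^*$. For fixed $b$, a translation gives
\[
\int\big|e^{-\nu\langle b,z\rangle}f(z+b,w)\big|^2d\mu(x)=e^{\nu|b|^2}\int|f|^2d\mu .
\]
By the mean value inequality in $b\in\C^m$, on the ball of radius $2C_1\eps$, it follows that
\begin{equation}\label{max}
\|f^*\|_{L^2(\mu)}\le C\|f\|_{L^2(\mu)} .
\end{equation}

\emph{Step 4. A smooth solution.} Consider smooth $(0,q)$-forms in $x\in\Omega'$ whose coefficients are bounded holomorphic functions of $v$. On them put
\[
\cD=\chi\,\bar\partial_x\,\chi^{-1}=\bar\partial_x+\nu\sum_{a=1}^m\psi_a\,d\bar z_a\wedge .
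\]
Then $\cD^2=0$ and $\cD y_{-1}=0$. In this step, $F_j$ means $F_j(g(x)+s(x)v)$ and $T_j$ means $T_j(g(x),s(x))$. Note that $F_j$ commutes with $\cD$. Define
\[
y_0=T_0y_{-1},\qquad y_j=T_j\cD y_{j-1}\quad(1\le j\le m).
\]
We claim that
\begin{equation}\label{chain}
F_0y_0=y_{-1},\qquad F_jy_j=\cD y_{j-1}\quad(1\le j\le m),\qquad\cD y_m=0 .
\end{equation}
Since $f\in J(g)\cR$, \eqref{psi} shows that $y_{-1}$ lies in the image of $F_0$. Lemma \ref{local}(1) then gives the first identity. Applying $\cD$ to the identity for $y_{j-1}$ gives $F_{j-1}\cD y_{j-1}=0$. By \eqref{res} and Cartan's Theorem B on $r_{j-1}\D^m$, the coefficients of $\cD y_{j-1}$ lie in the image of $F_j$, and Lemma \ref{local}(1) applies again. Finally, $F_m\cD y_m=0$ and $F_m$ is injective on holomorphic functions. This proves \eqref{chain}.

To estimate $y_j$, put
\[
\dot T_j=\cD T_j-T_j\cD=\sum_ad\bar g_a\otimes\frac{\partial T_j}{\partial\bar u_a}+d\bar s\otimes\frac{\partial T_j}{\partial\bar s}+\sum_ad\bar z_a\otimes\nu[\psi_a,T_j].
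\]
Since $\cD^2=0$ and $\cD y_{-1}=0$, induction gives $y_j=T_j\dot T_{j-1}\cdots\dot T_0\,y_{-1}$. Each $\dot T_j$ has $2m+1$ terms. Each term is a scalar $1$-form of Euclidean norm at most $C$, tensored with an operator of norm at most $C/|s|$. This follows from Lemma \ref{local}(2) and from $\nu|\psi|\le C/\eps\le C/|s|$. Therefore $|y_j(x,v)|_{g,s}\le C|s|^{-j}f^*(x)$.

Now put $\eta_j(x)=\Delta(x)^ky_j(x,0)$, an $\cE_j$-valued $(0,j)$-form on $\Omega'$. At $v=0$ we have $\chi=1$ and $\cD=\bar\partial$. So \eqref{chain} becomes
\begin{equation}\label{eta}
F_0(g)\eta_0=\Delta^kf,\qquad F_j(g)\eta_j=\bar\partial\eta_{j-1},\qquad\bar\partial\eta_m=0 .
\end{equation}
Let $R>0$ be a constant, to be fixed in Step 5, and put $\|\eta\|_R^2=\int_{\Omega'}|\eta|^2_{g,R\eps}\,d\mu$. We have $\gamma_{g,R\eps}=\gamma_{0,b}\gamma_{g,s}$ with $b=R/(c_0\Delta^2)$. The operator $\gamma_{0,b}$ is diagonal, with eigenvalues $b^i$, $0\le i\le\ell+m$. Hence
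\[
|\eta_j|_{g,R\eps}\le C_R\,|\Delta|^{k-2(\ell+m)-2j}\,\eps^{-j}f^*.
\]
The exponent of $|\Delta|$ is nonnegative, so by \eqref{max},
\begin{equation}\label{etabound}
\|\eta_j\|_R\le C_R\,\eps^{-j}\|f\|_{L^2(\mu)} .
\end{equation}

\emph{Step 5. Solving $\bar\partial$.} We claim that, for a suitable $R$, every $\bar\partial$-closed $\cE_j$-valued $(0,j)$-form $\theta$ on $\Omega'$ with $j\ge1$ and $\|\theta\|_R<\infty$ has an $\cE_j$-valued primitive $\sigma$ with
\begin{equation}\label{dbar}
\|\sigma\|_R\le4\eps\|\theta\|_R .
\end{equation}
For scalar forms in $L^2(\Omega',\mu)$, H\"ormander's estimate \cite[Lemma 4.4.1]{Ho} gives this with the constant $2\eps$, in every dimension.

The matrix $\gamma_{g(x),R\eps}$ is holomorphic in $x$. Applying it, we may regard $\theta$ as a $V_j$-valued form, with the Euclidean norm, whose values lie in the holomorphic subbundle $\gamma_{g,R\eps}\cE_j$. Let $\Pi(x)$ be the orthogonal projection onto this subbundle. By the last identity in \eqref{gamma}, the derivatives in $u$ of the projection onto $\gamma_{u,R\eps}\cE_j$ have norm at most $C/(R\eps)$. Since $|\nabla g_a|$ is bounded on $\Omega$,
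\[
|\bar\partial\Pi\wedge\sigma|\le C_2(R\eps)^{-1}|\sigma|,
\]
with $C_2$ independent of $R$. Take $R=4C_2$.

Solve $\bar\partial\sigma'=\theta$ componentwise, with $\|\sigma'\|\le2\eps\|\theta\|$. Then
\[
\theta'=\theta-\bar\partial(\Pi\sigma')=-\bar\partial\Pi\wedge\sigma'.
\]
The first expression shows that $\theta'$ is closed and takes values in the subbundle. The second shows that $\|\theta'\|\le\frac12\|\theta\|$. Iterating and summing proves \eqref{dbar}.

\emph{Step 6. The holomorphic solution.} Put $\theta_m=\eta_m$. For $j=m,\ldots,1$, solve $\bar\partial\sigma_j=\theta_j$ by \eqref{dbar} and put
\[
\theta_{j-1}=\eta_{j-1}-F_j(g)\sigma_j .
\]
This form is closed, because $\bar\partial\theta_{j-1}=F_j(g)(\eta_j-\theta_j)=0$ by \eqref{eta} and $F_jF_{j+1}=0$. By \eqref{gamma}, $F_j(g)$ is contractive for the norms $|\cdot|_{g,R\eps}$. So \eqref{etabound} and \eqref{dbar} give $\|\theta_j\|_R\le C\eps^{-j}\|f\|_{L^2(\mu)}$.

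Thus $\theta_0=\sum h_ie_i$ is holomorphic on $\Omega'$, and $\sum e_i(g)h_i=\Delta^kf$. The $h_i$ are locally square integrable in $\Omega$, so they extend holomorphically across $\{\Delta=0\}$. By the definition of the norm,
\[
\sum_\alpha\frac{(R\eps)^{2|\alpha|}}{\alpha!^2}\int_\Omega|h^{(\alpha)}|^2d\mu=\|\theta_0\|_R^2\le C\|f\|^2_{L^2(\mu)} .
\]
Replace each $h_i$ by its homogeneous part of degree $n+k\delta-\deg e_i$. This preserves the identity $\sum e_i(g)h_i=\Delta^kf$. It replaces each entry of $h^{(\alpha)}$ by one of its homogeneous parts. Since $\Omega$ and $\mu$ are invariant under the circle, the integrals above do not increase. Now \eqref{mass} gives \eqref{div}.
\end{proof}

\section{Commutator decay vs.\ the critical cone}

From now on, the basis vectors of $A^N$ have degree zero. Let $G$ be the matrix with columns $e_i(g)$, so that \eqref{div} reads $\Delta^kf=Gh$.

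By the chain rule, a derivative of $G$ of order $i$, in directions $v_1,\ldots,v_i$ of norm at most one, has the form $\sum_{|\alpha|\le i}c_\alpha\cdot(\partial^\alpha e)(g)$. The $c_\alpha$ are scalar forms of bounded norm. Hence \eqref{basic} and \eqref{div} give
\begin{equation}\label{Gder}
\|(\partial_{v_1}\cdots\partial_{v_i}G)h\|\le C(n+1)^{i/2}\|f\| .
\end{equation}
We also use Leibniz's rule in the form
\begin{equation}\label{leib}
G\,\partial^\beta h=\sum_{\beta'\le\beta}(-1)^{|\beta'|}\binom\beta{\beta'}\partial^{\beta-\beta'}\big((\partial^{\beta'}G)h\big).
\end{equation}

\begin{lem}\label{adj}
For every multi-index $\beta$, we have $\|QM_z^{*\beta}M_\Delta^k|_{\cM_n}\|\le C_{|\beta|}(n+1)^{-1/2}$.
\end{lem}

\begin{proof}
By density, it suffices to consider $f\in J(g)\cR$ homogeneous of degree $n$. The left side of \eqref{leib} lies in $\cM$. The term with $\beta'=0$ is $\partial^\beta(\Delta^kf)$. By \eqref{basic} and \eqref{Gder}, every other term has norm at most $C(n+1)^{|\beta|-1/2}\|f\|$. The lemma now follows from the formula for $M_{z_j}^*$ in \eqref{basic}.
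\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AD}]
Put $B_j=PM_{z_j}Q$. Direct computation gives
\begin{equation}\label{comm}
\begin{gathered}
{}[S_i^*,S_j]=Q[M_{z_i}^*,M_{z_j}]Q-B_i^*B_j,\\
(n+1)[M_{z_i}^*,M_{z_j}]=\delta_{ij}I-M_{z_j}M_{z_i}^*\quad\text{on }H_n .
\end{gathered}
\end{equation}

(1) For $f\in\cM_n$ with $n\ge1$, we have $(\partial_j\Delta^k)f\in\cM$. Therefore
\[
S_\Delta^kB_j^*f=n^{-1}Q\Delta^k\partial_jf=n^{-1}Q\partial_j(\Delta^kf).
\]
By Lemma \ref{adj}, this has norm at most $C(n+1)^{-1/2}\|f\|$. Multiplying the first identity in \eqref{comm} by $S_\Delta^k$ on the left and by $S_\Delta^{*k}$ on the right proves (1).

(2) Let $\mathfrak B$ be the $C^*$-algebra generated by $P$, the $M_{z_j}$ and the constant matrices. Let $\mathfrak I\subset\mathfrak B$ consist of the operators whose norms on $\bigoplus_{t\ge n}H_t\otimes\C^N$ tend to zero. It is a closed ideal, because the generators shift degrees by at most one.

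By \eqref{comm}, the classes of the $M_{z_j}$ are commuting normal elements of $\mathfrak B/\mathfrak I$, and they form a row contraction. Give $\overline\B$ the weak topology. We obtain a $*$-homomorphism $\pi:C(\overline\B)\to\mathfrak B/\mathfrak I$ that sends every form $\phi$ to the class of $M_\phi$. Consider the closed subspace
\[
\mathfrak A=\{\phi\in C(\overline\B):Q\pi(\phi)P=0\text{ in }\mathfrak B/\mathfrak I\}.
\]
By Lemma \ref{adj}, it contains every $\Delta^k\bar z^\beta z^{\beta'}$. So it contains $\Delta^kC(\overline\B)$, by the Stone--Weierstrass theorem.

We may assume $\cM\ne0$. Let $\varphi$ be a minor of $G$ of size $\fd(\cM)$. All larger minors vanish, since $\cM_\lambda=\operatorname{ran}G(\lambda)$. By Cramer's rule, there is a matrix $G'$ over $\cR$ with $GG'G=\varphi G$. Thus multiplication by $\Psi=GG'$ has range in $\cM$ and agrees with $M_\varphi$ on $\cM$. For $\phi\in C(\overline\B)$,
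\[
Q\pi(\phi\varphi)P=Q\pi(\phi)M_\Psi P=QM_\Psi\pi(\phi)P=0 .
\]
So $\mathfrak A$ contains the closed ideal of $C(\overline\B)$ generated by all the $\Delta^k$ and all the $\varphi$. These functions are homogeneous, and by hypothesis they have no common zero other than $0$. Hence $\bar z_j\in\mathfrak A$, that is, $B_j^*\in\mathfrak I$. Now apply \eqref{comm}.
\end{proof}

\section{Fredholm property and Koszul homology}

In this section we prove Theorem \ref{thm:Fred}. Fix $\lambda\in\B$ and a Jacobian $\Delta$ with $\Delta(\lambda)\ne0$. Put
\[
\iota=\iota_0-\sum_j\lambda_jE_j^*,\qquad\partial_\lambda=\sum_j\lambda_j\partial_j .
\]
The differential of the Koszul complex of $\bS-\lambda$ is the restriction $\iota_{\cQ}$ of $Q\iota$, and $Q\iota=\iota_{\cQ}Q$.

For $s\in\mathbb R$, let $\mathcal F_p^s$ be the space of formal sums $\omega=\sum_t\omega_t$, $\omega_t\in H_t\otimes\Lambda^p$, with
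\[
\|\omega\|_s^2=\sum_t(t+p+1)^{2s}\|\omega_t\|^2<\infty .
\]
Put $\mathcal K_p^s=Q(\mathcal F_p^s\otimes\C^N)$. The superscript $-\infty$ denotes the union over all $s$. For fixed $p$, the operator $\iota$ is bounded in each of these norms, by \eqref{dnorm}. We say that an operator has \emph{order} $a$ if, for each $s$, it is bounded from $\|\cdot\|_s$ to $\|\cdot\|_{s-a}$ with a bound independent of $p$.

By \eqref{cartan}, $\mathcal L=\iota\dd+\dd\iota$ acts on $H_t\otimes\Lambda^p$ as $t+p-\partial_\lambda$. It commutes with $\iota$ and $\dd$, and it is invertible on finite sums when $p\ge1$. The Poincar\'e homotopy is $\mathsf h=\mathcal L^{-1}\dd=\sum_{j\ge0}\mathsf h_j$, where for $\omega\in H_t\otimes\Lambda^p$ and $n=t+p$,
\[
\mathsf h_j\omega=\frac{\partial_\lambda^j\,\dd\omega}{n(n-1)\cdots(n-j)}\quad(j<t),\qquad\mathsf h_j\omega=0\quad(j\ge t).
\]
By \eqref{basic} and \eqref{dnorm}, $\|\mathsf h_j\omega\|\le|\lambda|^j\|\omega\|$. Since $\mathsf h_j$ lowers $t+p$ by $j$, its norm for $\|\cdot\|_s$ is at most $(j+1)^{|s|}|\lambda|^j$. So $\mathsf h$ has order $0$. Moreover,
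\begin{equation}\label{poincare}
\iota\mathsf h+\mathsf h\iota=I-\ev,
\end{equation}
where $\ev f$ is the constant $f(\lambda)$ for $p=0$, and $\ev=0$ for $p\ge1$. For $p\ge1$ this is immediate. For $p=0$ it holds because $\iota\mathsf hf$ vanishes at $\lambda$ and has differential $\dd f$.

Put $\eta=\mathsf h(\Delta^k)$, a finite sum of homogeneous scalar $1$-forms. By \eqref{wedge}, the operator $\eta\wedge$ has order $0$. Since $\iota\eta=\Delta^k-\Delta(\lambda)^k$,
\begin{equation}\label{mult}
\iota(\eta\wedge\omega)+\eta\wedge\iota\omega=(\Delta^k-\Delta(\lambda)^k)\omega .
\end{equation}

\begin{lem}\label{smooth}
The operator $Q\mathsf hM_\Delta^kP\iota$ has order $-1/2$.
\end{lem}

\begin{proof}
Let $\omega\in\cM_t\otimes\Lambda^p$, $t'=t+k\delta$, $n=t'+p$ and $0\le j<t'$. By Theorem \ref{thm:alg}(2), the linear map $f\mapsto h$ of Theorem \ref{thm:div} is defined on all of $\cM_t$. Tensoring it with the identity of $\Lambda^p$, we write $\Delta^k\omega=G\phi$. As in \eqref{leib},
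\[
G\,\partial_\lambda^j\dd\phi=\sum_{i=0}^j(-1)^i\binom ji\partial_\lambda^{j-i}\Big(\dd\big((\partial_\lambda^iG)\phi\big)-(\dd\partial_\lambda^iG)\wedge\phi\Big).
\]
Only the terms with $i\le i_0=\max_a\deg e_a$ can be nonzero, and $Q$ annihilates the left side. Hence $Q\partial_\lambda^j\dd(\Delta^k\omega)$ is a signed sum of terms $\binom jiQ\partial_\lambda^{j-i}\zeta$, where
\[
\zeta=(\dd\partial_\lambda^iG)\wedge\phi\quad(i\ge0)\qquad\text{or}\qquad\zeta=\dd\big((\partial_\lambda^iG)\phi\big)\quad(i\ge1).
\]

In the first case, $\dd\partial_\lambda^iG$ is a sum of scalar $1$-forms times the matrices $(\partial^\alpha e)(g)$ with $|\alpha|\le i+1$. So \eqref{wedge} and \eqref{div} give $\|\zeta\|\le C(t')^{(i+1)/2}\|\omega\|$. In the second case, \eqref{dnorm} and \eqref{Gder} give $\|\zeta\|\le C\sqrt{t'n}\,(t')^{i/2}\|\omega\|$. In both cases
\[
\|\zeta\|\le C\sqrt{t'}\,n^i\|\omega\|.
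\]
Since $\zeta$ has polynomial degree $t'-i-1$,
\[
\|\partial_\lambda^{j-i}\zeta\|\le|\lambda|^{j-i}(n-i-1)\cdots(n-j)\|\zeta\| .
\]
Also $n(n-1)\cdots(n-i)\ge n^{i+1}/C$, because $i<n$ and $i\le i_0$. With $\rho=(1+|\lambda|)/2$, we conclude that
\[
\|Q\mathsf h_j\Delta^k\omega\|\le C\sum_{i\le\min(j,i_0)}\binom ji|\lambda|^{j-i}\,\frac{\sqrt{t'}}n\,\|\omega\|
\le C\rho^j\,\frac{\sqrt{t+1}}{t+p+1}\,\|\omega\| .
\]

Now compose with $P\iota_0$, using \eqref{dnorm}, and with $P\sum_a\lambda_aE_a^*$, which is a contraction. On $H_t\otimes\C^N\otimes\Lambda^p$, each composition has norm at most $C\rho^j(t+p+1)^{-1/2}$. Each shifts $t+p$ by a fixed amount, of size at most $j+k\delta+1$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fred}]
\emph{Step 1. A parametrix.} Apply \eqref{poincare} to $\Delta^k\xi$, where $\xi\in\mathcal K_p^{-\infty}$, and subtract \eqref{mult}. Write $\iota\xi=\iota_{\cQ}\xi+P\iota\xi$ and apply $Q$. Since $\eta\wedge$ preserves the submodule, we obtain
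\begin{equation}\label{param}
I=\iota_{\cQ}\Gamma+\Gamma\iota_{\cQ}+K,
\end{equation}
where
\[
\Gamma=\Delta(\lambda)^{-k}\,Q(\mathsf hM_\Delta^k-\eta\wedge),\qquad K=\Delta(\lambda)^{-k}\,Q\mathsf hM_\Delta^kP\iota+Q\ev .
\]
The operator $\Gamma$ has order $0$, and $K$ has order $-1/2$ by Lemma \ref{smooth}. By \eqref{param}, $K$ commutes with $\iota_{\cQ}$.

On $\mathcal K_p^0=\cQ\otimes\Lambda^p$ we have $\|K\|\le C(p+1)^{-1/2}$, which is at most $1/2$ for large $p$. For such $p$, every cycle $\xi$ equals $\iota_{\cQ}\Gamma(I-K)^{-1}\xi$. This proves the uniform exactness required in Definition \ref{def:F}.

\emph{Step 2. The inclusion $\mathcal K^0\subset\mathcal K^{-\infty}$ induces an isomorphism in homology.} For a cycle $\xi$ and every $j\ge1$, \eqref{param} gives
\[
\xi=\iota_{\cQ}\Gamma(I+K+\cdots+K^{j-1})\xi+K^j\xi .
\]
If $\xi\in\mathcal K^{-\infty}$, then $K^j\xi\in\mathcal K^0$ for large $j$. This proves surjectivity. If $\xi\in\mathcal K^0$ and $\xi=\iota_{\cQ}\zeta$ with $\zeta\in\mathcal K^{-\infty}$, then $K^j\xi=\iota_{\cQ}K^j\zeta$, and $K^j\zeta\in\mathcal K^0$ for large $j$. This proves injectivity.

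\emph{Step 3. The homology of $\mathcal K^{-\infty}$.} Choose a graded free resolution
\[
0\to A^{b_m}\xrightarrow{\Phi_m}\cdots\xrightarrow{\Phi_1}A^{b_0}=A^N\to A^N/J\to0 .
\]
Form the double complex
\[
\mathcal C_{i,p}=\mathcal F_p^{-\infty}\otimes\C^{b_i}\quad(0\le i\le m),\qquad\mathcal C_{-1,p}=\mathcal K_p^{-\infty}.
\]
Its vertical maps are the $\Phi_i(g)$ and $Q$, and its horizontal maps are $\iota$ and $\iota_{\cQ}$.

Let $\xi\in\mathcal C_{i,p}$, $i\ge0$, be a vertical cycle, and put $J_i=\operatorname{im}\Phi_{i+1}$, with $J_m=0$. By Theorem \ref{thm:alg}(2), the component $\xi_n$ of degree $n$, for the grading of the resolution, lies in $(J_i(g)\cR)_n\otimes\Lambda^p$. Apply Theorem \ref{thm:div} to $J_i$, and lift its generators through $\Phi_{i+1}$. This gives $k_i$ and elements $\zeta_n$ with
\[
\Delta^{k_i}\xi_n=\Phi_{i+1}(g)\zeta_n,\qquad\|\zeta_n\|\le C(n+1)^{k_i}\|\xi_n\| .
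\]
So $\Delta^{k_i}\xi$ is a vertical boundary. There is no vertical homology at $i=-1$. Thus a power of $\Delta$ annihilates the vertical homology.

The total homology has, in each degree, a finite filtration whose quotients are subquotients of the vertical homology. So $\Delta$ acts nilpotently on it. On the other hand, $\eta\wedge$ and its compression to $\cQ$ are intertwined by the vertical maps. By \eqref{mult}, $\Delta^k$ therefore acts on the total homology as the nonzero scalar $\Delta(\lambda)^k$. Hence the total complex is exact.

It follows that $\mathcal K^{-\infty}$ has the same homology as the total complex of the rows $i\ge0$. By \eqref{poincare}, evaluation at $\lambda$ makes the $i$-th row a resolution of $\C^{b_i}$. Together with Step 2, this gives
\[
H^p_{\bS-\lambda}\cong H_p\big(\C^{b_\bullet},\Phi_\bullet(g(\lambda))\big)=\Tor_p^A(A^N/J,\C_{g(\lambda)}).
\]
These spaces are finite dimensional, so $\bS-\lambda$ is Fredholm. As in the proof of Theorem \ref{thm:alg}(3), its index is $N-\fd(\cM)$.
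\end{proof}

\begin{exam}
Let $g_a=\sum_j2^{-j}z_j^a$ for $1\le a\le m$, and let $\cM\subset H^2$ be generated by these forms. The gradient of an element of $\cR_+^2$ vanishes on the common zero set of finitely many forms of positive degree, hence at a nonzero point. No $g_a$ has this property and their degrees are distinct, so $g$ is primitive.

By Vandermonde's formula, the coordinates of a point of $\Sigma(g)$ take fewer than $m$ values. A second use of the formula shows that $g$ vanishes at such a point only if all these values are zero. Thus Theorem \ref{thm:AD}(2) applies. By Theorem \ref{thm:Fred}, $\bS-\lambda$ is Fredholm at every nonzero $\lambda\in Z(\cM)$, with $\dim H^p_{\bS-\lambda}=\binom mp$.
\end{exam}

\section{Failure of the Arveson--Douglas estimate}

In this section we prove Theorem \ref{thm:counter}. Snellman \cite{Sn} showed that a finitely generated ideal in infinitely many variables may have a lexicographic initial ideal that is not finitely generated. We need an explicit finite version of this phenomenon.

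\begin{lem}\label{lex}
Let $I=\big(x_1^2,\ \sum_{i=1}^{l-1}x_ix_{i+1}^2\big)\subset\C[x_1,\ldots,x_l]$, and let $I^0$ be its initial ideal for the lexicographic order with $x_1>\cdots>x_l$. Then
\[
I^0:(x_1\cdots x_l)=(x_1,\ldots,x_l).
\]
\end{lem}

\begin{proof}
Put $c_j=\sum_{i=j}^{l-1}x_ix_{i+1}^2$ and $I_j=(x_j^2,c_j)\subset\C[x_j,\ldots,x_l]$, so that $I_l=(x_l^2)$. For $j<l$, the elements of $I_j$ of degree at most one in $x_j$ are exactly
\[
x_j(ax_{j+1}^2+bc_{j+1})+ac_{j+1},\qquad a,b\in\C[x_{j+1},\ldots,x_l].
\]
Hence, for a monomial $\mu$ in $x_{j+1},\ldots,x_l$, we have $x_j\mu\in\ini I_j$ if and only if $\mu\in\ini I_{j+1}$. It follows that $x_1\cdots x_{j-1}x_j^2\in I^0$ for every $j$, while $x_1\cdots x_l\notin I^0$.
\end{proof}

For a homogeneous ideal $L\subset\C[y_0,\ldots,y_l]$, let $\beta_n(L)$ be the norm of the operator $L_n\to L_{n-1}^\perp$ obtained by compressing $M_{y_1}^*$. It depends continuously on the pair of subspaces $(L_{n-1},L_n)$.

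\begin{lem}\label{block}
Let $l\ge2$ and $n=2^l+2l$. There are forms $\phi_l,\psi_l\in\C[y_0,\ldots,y_l]$ of degrees $4$ and $6$ such that $n\,\beta_n\big((\phi_l,\psi_l)\big)^2\ge2^l-1$.
\end{lem}

\begin{proof}
Put $e=2^l$, $q_j=y_j^2-y_0y_{j+1}$ for $1\le j<l$, and $q_l=y_l^2$. Together with $y_0$, the $q_j$ form a system of parameters. So $\C[y]$ is a graded free module over $\C[x]$, with $x_j$ acting as $q_j$. Let $I'=I^0(q)\C[y]$. By Lemma \ref{lex} and flatness,
\[
I':(q_1\cdots q_l)=(q_1,\ldots,q_l).
\]
Repeated squaring shows that $y_1^e\in(q_1,\ldots,q_l)$. The homomorphism to $\C[\tau]/(\tau^e)$ given by $y_0\mapsto1$ and $y_j\mapsto\tau^{2^{j-1}}$ shows that $y_1^{e-1}\notin(q_1,\ldots,q_l)$. Hence $I':y_1^e$ and $I':y_1^{e-1}$ differ in degree $2l$.

Let $I''$ be the initial ideal of $I'$ for a reverse lexicographic order in which $y_1$ is the last variable. Then $\ini(I':y_1^j)=I'':y_1^j$ for all $j$ \cite[Proposition 15.12]{Ei}. So there is a monomial $\mu$ of degree $2l$ with $y_1^e\mu\in I''$ and $y_1^{e-1}\mu\notin I''$. Since $I''$ is a monomial ideal, $y_1^{e-1}\mu$ is orthogonal to it. Therefore
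\[
\beta_n(I'')^2\ge\frac{\|M_{y_1}^*(y_1^e\mu)\|^2}{\|y_1^e\mu\|^2}\ge\frac en .
\]

In any finite set of degrees, an initial ideal is a limit of rescalings of the original ideal by diagonal changes of variables \cite[Section 15.8]{Ei}. Thus $I^0$ is a limit of ideals generated by a quadric and a cubic. By freeness, $I'$ is a limit of ideals generated by a quartic and a sextic. This class of ideals is invariant under rescaling of $y$, so $I''$ is also a limit of such ideals in degrees $n-1$ and $n$. The lemma follows from the continuity of $\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(1) Take $y_1$ as the first coordinate. By \eqref{comm}, for every graded submodule and every $n\ge1$,
\begin{equation}\label{lower}
\big\|[S_1^*,S_1]|_{\cQ_{n-1}}\big\|\ge\|B_1|_{\cQ_{n-1}}\|^2-\frac1n .
\end{equation}
For the ideal of Lemma \ref{block}, the norm on the right is $\beta_n$. This proves (1).

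(2) Normalize $\phi_l$ and $\psi_l$ to have norm one. Place their variables among the $z_j$ so that $y_1=z_1$ for every $l$, and so that different $l$ share no other variable. Reserve one further variable $w_l$ for each $l$. Let $\cM$ be generated by
\[
\phi=\sum_{l\ge2}2^{-l}w_l\phi_l\in H_5,\qquad\psi=\sum_{l\ge2}2^{-l}w_l\psi_l\in H_7 .
\]

Fix $l$, and let $n=2^l+2l$ and $\beta=\beta_n((\phi_l,\psi_l))$. In the $l+1$ variables of the $l$-th pair, choose unit vectors $f=a\phi_l+b\psi_l$ of degree $n$ and $\xi\perp(\phi_l,\psi_l)$ of degree $n-1$, with $a,b$ homogeneous and $\langle f,z_1\xi\rangle=\beta$. For $r\ge1$ put
\[
f_r=2^lw_l^{r-1}(a\phi+b\psi)=w_l^rf+w_l^{r-1}f',\qquad\xi_r=w_l^r\xi .
\]
Here $f'\in H_{n+1}$ depends neither on $r$ nor on $w_l$. Clearly $f_r\in\cM$.

We also have $\xi_r\in\cQ$. Indeed, in computing an inner product with $\xi_r$, we may set to zero all variables except $w_l$ and those of the $l$-th pair. This turns $\phi$ and $\psi$ into multiples of $w_l\phi_l$ and $w_l\psi_l$.

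If $q\in H_j$ does not involve $w_l$, then $\|w_l^rq\|^2=\frac{r!\,j!}{(r+j)!}\|q\|^2$. Consequently, as $r\to\infty$,
\[
\langle f_r,z_1\xi_r\rangle=\frac{r!\,n!}{(r+n)!}\,\beta,\qquad
\|f_r\|^2=\frac{r!\,n!}{(r+n)!}\big(1+O(1/r)\big),\qquad
\|\xi_r\|^2=\frac{r!\,(n-1)!}{(r+n-1)!}.
\]
It follows that
\[
\liminf_{r\to\infty}\,(r+n)\,\|B_1|_{\cQ_{r+n-1}}\|^2\ge n\beta^2\ge2^l-1 .
\]
Since $l$ is arbitrary, \eqref{lower} completes the proof.
\end{proof}

\end{document}
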